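\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\NP}{\ensuremath{\mathbf{NP}}}
\newcommand{\coNP}{\ensuremath{\mathbf{coNP}}}
\newcommand{\PCW}{\ensuremath{\mathbf{PCW}}}
\newcommand{\PNP}{\ensuremath{\mathbf{P^{NP}}}}
\newcommand{\Sig}{\ensuremath{\mathbf{\Sigma_2^P}}}
\newcommand{\Pop}{\textsc{Popularity}}
\newcommand{\SPop}{\textsc{Strong-Popularity}}
\newcommand{\MPop}{\textsc{Mixed-Popularity}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{0.95\linewidth}{#1\\
\textbf{Input:} #2\\ \textbf{Question:} #3}}\end{center}}

\title{Complexity of Popularity in Three-Dimensional Matching\\ and Flatmate Games}
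\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a flatmate game, agents are divided into groups of at most three, and each agent ranks the groups she could belong to.
A partition is popular if it loses no majority vote against another partition, and strongly popular if it wins all of these votes.
Popularity is well understood for groups of size two.
For groups of size three, only \NP- and \coNP-hardness were known, and the exact complexity was left unresolved by Brandt and Bullinger and by Bullinger and Gilboa.

We prove that the existence problem is \Sig-complete for popular partitions and \PNP-complete for strongly popular partitions.
It is also \PNP-complete to decide whether a partition occurs in some popular lottery.
The lower bounds hold for strict preferences, even if each agent prefers at most three groups to being alone.
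They also hold for three-sided perfect matching.

All three follow from one simulation of circuit-defined elections by matchings.
It adapts Gilboa's method of natural partitions and replica agents, which relies on large coalitions, to coalitions of size three.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Many allocation problems ask for groups of three: students share a flat, or a student, a supervisor and a company carry out a project.
The first situation is modeled by \emph{flatmate games}, where any set of at most three agents may form a coalition \cite{BB22}.
The second is modeled by \emph{three-sided games}, where each coalition takes one agent from each of three sides \cite{Alk88,NH91}.

One way to select an outcome is to let the agents vote.
Following G\"ardenfors \cite{Gar75}, a partition is \emph{popular} if no other partition defeats it in a majority vote, and \emph{strongly popular} if it defeats every other partition.
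Such partitions may fail to exist.
There is, however, always a \emph{mixed popular} partition, that is, a lottery over partitions that is undefeated in expectation \cite{KMN11,BB22}.

For coalitions of size two, the complexity of all three notions is known.
Existence of a popular matching is \NP-complete \cite{BIM10,FKPZ19,GMSZ21}, while strongly popular and mixed popular matchings can be found in polynomial time \cite{BB22}.
Brandt and Bullinger \cite{BB22} showed that all three problems are hard for coalitions of size three, with lower bounds at the first level of the polynomial hierarchy.
Bullinger and Gilboa \cite{BG25} later determined the complexity of popularity in two classes of games with unbounded coalitions, and noted that the existence problem for coalitions of size three remains unresolved.

We resolve this problem, together with its strong and mixed versions.
Each theorem below holds both for flatmate games and for three-sided games.
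The problems are defined formally in Section~\ref{sec:prelims}.

\begin{theorem}
\label{thm:pop}
\Pop{} is \Sig-complete.
\end{theorem}

\begin{theorem}
\label{thm:strong}
\SPop{} is \PNP-complete.
\end{theorem}

\begin{theorem}
\label{thm:mixed}
\MPop{} is \PNP-complete.
A mixed popular partition can be computed in polynomial time with an \NP{} oracle, and finding even one partition in the support of a mixed popular partition is \PNP-hard.
\end{theorem}

The upper bounds allow ties, while the lower bounds use only strict preferences.
In our flatmate instances, each agent prefers at most three coalitions to being alone.

\subsection{The Role of Coalition Size}
Our starting point is Gilboa's work on strong popularity in additively separable and fractional hedonic games \cite{Gil26}.
He encodes the evaluation of a circuit as a \emph{natural partition}.
Most agents have no influence on a vote between two natural partitions, and a few \emph{voters} decide it according to the outputs of the circuit.
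To stop the voters from profiting from an incorrect evaluation, agents receive \emph{replicas}, which join their coalition and multiply their voting weight.

A coalition of size three has no room for many replicas.
There is also a more basic obstacle: a single voter can always be given her favorite coalition by disturbing a constant number of agents.
An incorrect evaluation therefore cannot always be made to cost more votes than there are voters.
We replace this global penalty by two separate ones.
Replication makes it expensive to corrupt the computation itself, and a local count shows that misleading an individual voter does not pay.

\subsection{On the Class \PNP}
Strong popularity in our games belongs to the class \PCW{} of \cite{GGKN25}, which contains \PNP{}.
Since there are only polynomially many coalitions, linear programming improves this upper bound to \PNP{}.
The lower bound is less expected.
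Hardness for \PNP{} usually comes from comparing exponentially large numbers, and in \cite{Gil26} such numbers are available as utilities.
Here each agent has only polynomially many ranks, and all vote margins are polynomially bounded.
We show that a majority of such agents can nevertheless compare two $n$-bit numbers.

Section~\ref{sec:related} reviews earlier work, Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:sketch} outlines the proofs.
Section~\ref{sec:simulation} contains the simulation.
We derive Theorem~\ref{thm:pop} from it in Section~\ref{sec:pop}, and Theorems~\ref{thm:strong} and~\ref{thm:mixed} in Section~\ref{sec:strong}.

\section{Related Literature}
\label{sec:related}
The closest work on our problems is \cite{BB22}.
Besides the hardness results above, it shows that verifying popularity in flatmate games is \coNP-complete.
Cseh and Peters \cite{CP22} prove first-level hardness results for popularity in three-sided games with \emph{cyclic} preferences, where each agent ranks only the agents of the next side.
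Ge and Itoh \cite{GI22} do so for the roommate diversity problem.
Boehmer and Dierking \cite{BD26} study Condorcet winners among matchings when the voters are external to the graph.

For additively separable and fractional hedonic games, popularity is \Sig-complete \cite{BG25} and strong popularity is \PCW-complete \cite{Gil26}.
Both reductions use coalitions of unbounded size, so they do not apply to our setting.

Several of our ingredients are borrowed.
Natural partitions and replication come from \cite{Gil26}.
Our wheels and pairs descend from the variable and clause components in the \NP-hardness proof for three-dimensional matching \cite{GJ79}.
Letting two voters cancel on all comparisons but one is due to McGarvey \cite{McG53}, and placing a quantified formula inside a majority cycle follows \cite{BG25}.
Comparing numbers by a majority of simple tests is known from threshold circuit complexity; see \cite{AB94}.
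Our upper bounds use the linear programming approach of \cite{KMN11,BB22}, with an \NP{} oracle in place of a matching algorithm.

\section{Preliminaries}
\label{sec:prelims}
Let $N$ be a finite set of agents.
In a \emph{flatmate game}, the feasible coalitions are the nonempty subsets of $N$ of size at most three.
In a \emph{three-sided game}, $N$ is divided into sides $N_0,N_1,N_2$ of equal size, and the feasible coalitions are the triples with one agent from each side.
In both cases, every agent $i$ has an explicitly given weak order $\succsim_i$ over the feasible coalitions containing her.
A \emph{partition} always means a partition of $N$ into feasible coalitions, and $\pi(i)$ is the coalition of $i$ in $\pi$.
The \emph{popularity margin} of $\pi$ over $\sigma$ is
\[
\phi(\pi,\sigma)=|\{i:\pi(i)\succ_i\sigma(i)\}|-|\{i:\sigma(i)\succ_i\pi(i)\}|.
\]
Each agent thus contributes $1$, $0$ or $-1$ to the margin.

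Let $M$ be a skew-symmetric matrix indexed by a finite nonempty set of candidates, extended bilinearly to lotteries.
A candidate $x$ is a \emph{weak Condorcet winner} if $M(x,y)\ge0$ for all $y$, and a \emph{Condorcet winner} if $M(x,y)>0$ for all $y\ne x$.
A lottery $\mu$ is \emph{maximal} if $M(\mu,y)\ge0$ for all $y$.
For $M=\phi$, these three notions are called \emph{popular}, \emph{strongly popular} and \emph{mixed popular} partitions.

\problem{\Pop{} (resp.\ \SPop)}{A flatmate game or a three-sided game.}{Is there a popular (resp.\ strongly popular) partition?}

\problem{\MPop}{A flatmate game or a three-sided game, and a partition $\pi$.}{Is $\pi$ in the support of some mixed popular partition?}

We use Tucker's theorem on skew-symmetric matrices and some of its standard consequences.

\begin{prop}
\label{prop:tucker}
Let $M$ be skew-symmetric.
\begin{enumerate}
\item[(i)] \textup{(Tucker \cite{Tuc56}.)} There is a maximal lottery $\mu^*$ with $\mu^*(y)+M(\mu^*,y)>0$ for every $y$.
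\item[(ii)] A candidate $y$ is in the support of some maximal lottery if and only if $M(\mu,y)=0$ for every maximal lottery $\mu$.
\item[(iii)] If there is a Condorcet winner, then the lottery concentrated on it is the only maximal lottery.
\end{enumerate}
\end{prop}
\begin{proof}[Proof of (ii) and (iii)]
If $\mu$ and $\nu$ are maximal, then $\sum_y\nu(y)M(\mu,y)=-M(\nu,\mu)\le0$, and all terms of the sum are non-negative.
Hence $\nu(y)>0$ implies $M(\mu,y)=0$.
The converse direction of (ii) follows by taking $\mu=\mu^*$.
For (iii), apply (ii) with $\mu$ concentrated on the winner.
\end{proof}

Our reductions pass through the following kind of election.
For $\alpha,\beta\in\{+,-,0\}$, put $\delta(+,-)=1$, $\delta(-,+)=-1$, and $\delta(\alpha,\beta)=0$ in all other cases.

\begin{definition}
\textbf{\textup{(Duel election).}}
A \emph{duel election} with $m\ge1$ duels is a circuit of binary NOR gates with a designated \emph{validity gate} and $3m$ distinct designated gates $g_{i,\alpha}$, for $i\in[m]$ and $\alpha\in\{+,-,0\}$.
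Its candidates are the inputs on which the validity gate is true, and their set $\XX$ must be nonempty.
For each $x\in\XX$ and $i\in[m]$, exactly one gate $g_{i,\alpha}$ must be true, and we write $d_i(x)=\alpha$.
The margin matrix is
\[
M(x,y)=\sum_{i=1}^m\delta\big(d_i(x),d_i(y)\big).
\]
\end{definition}

We describe duel $i$ by the pair of disjoint sets $(d_i^{-1}(+),d_i^{-1}(-))$.
It gives each member of the first set one point against each member of the second, and affects no other comparison.
If the candidates and these sets can be recognized in polynomial time, then the circuit can be built in polynomial time.
In doing so we give each candidate exactly one encoding, and make the designated gates distinct by double negation.
We also assume that every input is read by some gate.

\section{Proof Sketch for Main Results}
\label{sec:sketch}

\subsection{Overview of the Reductions}
We first rewrite the circuit of a duel election as a system of equations, each saying that exactly one of at most three variables is true.
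The game then has three kinds of components.
\begin{enumerate}
\item A \emph{wheel} represents a variable. It can be matched in two ways, on or off, and its \emph{tips} are free to join other agents when it is on.
\item A \emph{checker} represents an equation. It consists of two agents who together need one free tip. They rank the tips in opposite orders, so their votes cancel.
\item A \emph{voter} represents a duel. It resembles a checker, except that its two agents agree on one comparison.
\end{enumerate}
Every variable has many wheels, and every equation is checked many times on every combination of wheels.
A partition with many defects loses to all natural partitions.
A partition with few defects determines a candidate $y$, although some voters may receive a tip that disagrees with $y$.
Giving a voter a wrong tip changes the margin by at most two through that voter, and creates defects worth at least three.

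\subsection{Differences Between the Reductions}
The three lower bounds differ only in the duel election.
For popularity, the candidates are claims that a quantified formula holds, refutations of these claims, and one candidate that closes a majority cycle.
For strong and mixed popularity, the candidates are satisfying assignments and one extra candidate.
The duels order the assignments lexicographically by comparing their prefixes modulo small primes.

\section{Simulating Duel Elections with Triples}
\label{sec:simulation}
This section proves the following statement.

\begin{theorem}
\label{thm:simulation}
Given a duel election, one can construct in polynomial time a flatmate game, and also a three-sided game, with the following properties.
Preferences are strict, and in the flatmate game each agent prefers at most three coalitions to being alone.
There is an injective map $x\mapsto\pi_x$ from candidates to partitions, computable and invertible in polynomial time, such that:
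\begin{enumerate}
\item[(i)] the popular partitions are exactly the images of the weak Condorcet winners;
\item[(ii)] the strongly popular partitions are exactly the images of the Condorcet winners;
\item[(iii)] the mixed popular partitions are exactly the images of the maximal lotteries.
\end{enumerate}
\end{theorem}

\subsection{Setup of the Reduction}

\paragraph{Equations.}
Introduce a $0/1$ variable for each input and each gate.
For a gate $g=\mathrm{NOR}(z,z')$, add three variables $g',g'',g'''$ and the equations
\[
g+g'+z=1,\qquad g+g''+z'=1,\qquad g'+g''+g'''=1.
\]
If $z=1$ or $z'=1$, these force $g=0$.
If $z=z'=0$, they force $g=1$, since $g'$ and $g''$ cannot both be $1$.
In each case there is exactly one valid choice of $g',g'',g'''$.
Finally, add the equation stating that the validity gate equals $1$.

The solutions of this system are in bijection with $\XX$.
We write $x(z)$ for the value of variable $z$ in the solution belonging to $x$.
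Every variable occurs in some equation.

\paragraph{Wheels and teams.}
Let $B=4m+1$.
For each variable $z$ we create $B$ \emph{wheels}.
For each duel $i$ and each $\alpha\in\{+,-,0\}$, let $W_{i,\alpha}$ be the first wheel of the variable $g_{i,\alpha}$.
These $3m$ wheels are distinct.

A \emph{pair} consists of two agents.
A \emph{team} consists of three pairs, with colors $0$, $1$ and $2$, and is \emph{attached} to some wheels.
We create the following teams.
\begin{itemize}
\item For each equation and each choice of one wheel for every variable in it, we create $B$ teams attached to the chosen wheels. All their pairs are \emph{checkers}.
\item For each duel $i$, we create one team attached to $W_{i,+}$, $W_{i,-}$ and $W_{i,0}$. Its pair of color $0$ is \emph{voter $i$}, and its other two pairs are checkers.
\end{itemize}

Consider a wheel with $k$ attached teams, numbered by $h\in\mathbb{Z}_k$.
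The wheel is a directed multigraph with vertices $\lambda_h$ and $\rho_h$, for $h\in\mathbb{Z}_k$.
For each $h$, there are two arcs from $\lambda_h$ to $\rho_h$, with colors $0$ and $1$, and one arc from $\rho_h$ to $\lambda_{h+1}$, with color $2$.
Each of these three arcs \emph{belongs} to the pair of team $h$ that has the same color.
The graph is strongly connected, and each vertex meets exactly one arc of each color.

For every arc $a$ we create three agents: $p_a$, who sits at the tail of $a$; $q_a$, who sits at its head; and the \emph{tip} $t_a$.
We call $p_a$ and $q_a$ \emph{rim agents}.
The set $N$ consists of all rim agents, tips, and members of pairs.
Since equations have at most three variables, $N$ has polynomial size.

\paragraph{Preferences.}
The following triples are called \emph{listed}:
\begin{itemize}
\item for each arc $a$, the \emph{arc triple} $A_a=\{p_a,q_a,t_a\}$;
\item for each vertex $v$, the \emph{vertex triple} $V_v$ of the three rim agents sitting at $v$;
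\item for each arc $a$, the \emph{plug} $P_a$, consisting of $t_a$ and the pair to which $a$ belongs.
\end{itemize}
For an arc $a$ from $v$ to $w$, the agents of $a$ rank their listed triples as follows:
\[
p_a:\ A_a\succ V_v,\qquad\quad q_a:\ V_w\succ A_a,\qquad\quad t_a:\ A_a\succ P_a.
\]
A pair has one plug for each wheel to which its team is attached.
The two agents of a checker rank their plugs in opposite strict orders.
For voter $i$, write $P^\alpha$ for its plug in $W_{i,\alpha}$.
Its two agents have the rankings
\[
P^+\succ P^-\succ P^0\qquad\text{and}\qquad P^0\succ P^+\succ P^-.
\]
Their joint contribution to the margin of $P^\alpha$ over $P^\beta$ is therefore $2\delta(\alpha,\beta)$.

Every agent ranks all unlisted coalitions below her listed triples, in an arbitrary strict order.
In the flatmate game, her singleton comes first among the unlisted coalitions.
No agent belongs to more than three listed triples.

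To obtain the three-sided game, we assign sides, with indices taken modulo $3$.
For an arc of color $\kappa$, the tip is in $N_\kappa$, the rim agent at the $\lambda$-end is in $N_{\kappa+1}$, and the rim agent at the $\rho$-end is in $N_{\kappa+2}$.
A pair of color $\kappa$ has one agent in $N_{\kappa+1}$ and one in $N_{\kappa+2}$.
Every listed triple then has one agent from each side.

\begin{definition}
\textbf{\textup{(Natural partition).}}
Let $x\in\XX$.
For each wheel of a variable $z$, the \emph{natural partition} $\pi_x$ contains all arc triples of the wheel if $x(z)=0$, and all vertex triples and plugs of the wheel if $x(z)=1$.
\end{definition}

Every team is attached to exactly one wheel whose variable has value $1$, so $\pi_x$ is indeed a partition.
As $\XX\neq\emptyset$, this also shows that the three sides have equal size.
The candidate $x$ can be read from the wheels of the input variables.

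\subsection{Correctness of the Reduction}
The argument is the same for both games.
Our main goal is the following lemma.

\begin{lemma}
\label{lem:main}
For every partition $\pi$ there is a candidate $y$ such that
\begin{enumerate}
\item[(a)] $\phi(\pi_x,\pi)\ge2M(x,y)$ for all $x\in\XX$, and
\item[(b)] $\phi(\pi_y,\pi)>0$ unless $\pi=\pi_y$.
\end{enumerate}
\end{lemma}

Fix a partition $\pi$.
An agent is \emph{stranded} if her coalition in $\pi$ is unlisted.
A stranded agent prefers every natural partition to $\pi$.
A pair is \emph{plugged} if $\pi$ contains one of its plugs.
Otherwise it is \emph{unplugged}, and both of its agents are stranded.

A wheel is \emph{on} if $\pi$ contains all its vertex triples, and \emph{off} if $\pi$ contains all its arc triples.
In these two cases it is \emph{intact}, and otherwise it is \emph{broken}.
Each tip of an off wheel is in its arc triple.
Each tip of an on wheel is in its plug or is stranded.

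\begin{lemma}
\label{lem:rim}
Let $x\in\XX$.
The rim agents of a wheel contribute $0$ to $\phi(\pi_x,\pi)$ if the wheel is intact, and at least $2$ if it is broken.
\end{lemma}
\begin{proof}
If the wheel is intact, then for every arc $a$ the agents $p_a$ and $q_a$ are either both indifferent or vote in opposite directions.

Suppose that it is broken.
Let $Z$ be the set of its vertices $v$ with $V_v\in\pi$, and let $F$ be the set of its arcs $a$ with $A_a\in\pi$.
No arc of $F$ has an endpoint in $Z$.
If $Z$ is empty, then some arc lies outside $F$.
Otherwise $Z$ is a proper nonempty set of vertices.
By strong connectivity, some arc then leaves $Z$ and another arc enters $Z$, and neither lies in $F$.

\emph{Case 1:} $\pi_x$ contains the arc triples of the wheel.
Arcs in $F$ contribute $0$.
For $a\notin F$, agent $p_a$ contributes $1$.
Agent $q_a$ contributes $-1$ if the head of $a$ is in $Z$, and otherwise she is stranded and contributes $1$.
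The total is thus twice the number of arcs outside $F$ whose head is outside $Z$.
We have just seen that such an arc exists.

\emph{Case 2:} $\pi_x$ contains the vertex triples of the wheel.
Agents sitting at vertices of $Z$ are indifferent, and for $a\in F$ the votes of $p_a$ and $q_a$ cancel.
All other rim agents are stranded and contribute $1$ each.
There are at least two of them.
If $Z$ is empty, take the two rim agents of an arc outside $F$.
Otherwise, take the head agent of an arc leaving $Z$ and the tail agent of an arc entering $Z$.
\end{proof}

Let $b$ be the number of broken wheels, $s$ the number of stranded tips, and $f$ the number of unplugged checkers.
Define the \emph{defect} of $\pi$ as
\[
D=2b+s+f.
\]
For $i\in[m]$ and $x\in\XX$, put
\[
\omega_i(x)=
\begin{cases}
2\delta(d_i(x),\alpha)&\text{if $\pi$ contains the plug $P^\alpha$ of voter $i$,}\\
1&\text{if voter $i$ is unplugged.}
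\end{cases}
\]

\begin{lemma}
\label{lem:count}
For every $x\in\XX$ we have $\phi(\pi_x,\pi)\ge D+\sum_{i=1}^m\omega_i(x)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rim}, the rim agents contribute at least $2b$.

Let $T$ be the number of tips, $E$ the number of pairs, and $e$ the number of unplugged voters.
An arc triple is the first choice of its tip, and a tip outside her arc triple in $\pi_x$ has her second choice.
Hence tip $t_a$ contributes at least $\mathbf{1}[A_a\in\pi_x]-\mathbf{1}[A_a\in\pi]$.
The partition $\pi_x$ has $E$ plugs, and therefore $T-E$ arc triples.
The partition $\pi$ has $E-f-e$ plugs, and therefore $T-(E-f-e)-s$ arc triples.
The tips thus contribute at least $s-f-e$.

The unplugged pairs contribute $2(f+e)$.
A plugged checker contributes $0$, and a plugged voter $i$ contributes $\omega_i(x)$.
Adding up gives $2b+s+f+e$ plus the terms $\omega_i(x)$ of the plugged voters, which is the claimed bound.
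\end{proof}

\begin{lemma}
\label{lem:natural}
For all $x,y\in\XX$ we have $\phi(\pi_x,\pi_y)=2M(x,y)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:count} with $\pi=\pi_y$ gives $\phi(\pi_x,\pi_y)\ge2M(x,y)$.
Exchanging $x$ and $y$ gives the reverse inequality, since both sides are skew-symmetric.
\end{proof}

The next lemma is where replication is used.

\begin{lemma}
\label{lem:decode}
If $D<B$, then there is a candidate $y$ such that, for every variable $z$, each intact wheel of $z$ is on if and only if $y(z)=1$.
\end{lemma}
\begin{proof}
Since $b<B$, every variable has an intact wheel.
Take any equation, and choose any intact wheel for each of its variables.
At least $B$ checkers were created for this choice, and different checkers have different tips.
Since $s+f<B$, one of these checkers is plugged and has no stranded tip.
Its tip in a chosen wheel is then in its plug exactly when that wheel is on.
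The checker is in exactly one plug, so exactly one of the chosen wheels is on.

Now let $W$ and $W'$ be intact wheels of the same variable $z$.
Take an equation containing $z$, and fix intact wheels for its other variables.
The previous paragraph applies with $W$ and with $W'$, so these two wheels have the same state.
The intact wheels therefore assign a value to every variable, and these values satisfy all equations.
Let $y$ be the candidate belonging to this solution.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Suppose first that $D\ge B$.
Since $\omega_i(x)\ge-2$, Lemma~\ref{lem:count} gives $\phi(\pi_x,\pi)\ge B-2m=2m+1$ for all $x$.
As all entries of $M$ are at most $m$, any candidate $y$ satisfies (a) and (b).

Suppose now that $D<B$, and take $y$ from Lemma~\ref{lem:decode}.
Call voter $i$ \emph{faithful} if $\pi$ contains its plug $P^{d_i(y)}$.
Let $D_i$ be twice the number of broken wheels among $W_{i,+},W_{i,-},W_{i,0}$, plus the number of stranded tips among the three tips of voter $i$.
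Different voters have different wheels, so $\sum_iD_i\le D$.
We claim that for all $i\in[m]$ and $x\in\XX$,
\begin{equation}
\label{eq:local}
D_i+\omega_i(x)\ \ge\ 2\delta\big(d_i(x),d_i(y)\big),
\end{equation}
and that the inequality is strict if $x=y$ and voter $i$ is not faithful.

For a faithful voter, $\omega_i(x)$ equals the right-hand side.
So assume that voter $i$ is not faithful.
The wheel $W_{i,d_i(y)}$ is either broken or, by Lemma~\ref{lem:decode}, on.
In the latter case the voter's tip in this wheel is stranded.
Either way, this wheel accounts for at least $1$ in $D_i$.

\emph{Case 1:} Voter $i$ is unplugged.
Then $D_i+\omega_i(x)\ge2$.
The right-hand side of \eqref{eq:local} is at most $2$, and it is $0$ when $x=y$.

\emph{Case 2:} Voter $i$ is in a plug $P^\alpha$ with $\alpha\ne d_i(y)$.
If $W_{i,\alpha}$ were intact, it would be off by Lemma~\ref{lem:decode}, and all its tips would be in arc triples.
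It is therefore broken, and $D_i\ge3$.
For a fixed first argument, the values of $\delta$ lie in $\{0,1\}$ or in $\{-1,0\}$.
Hence $\omega_i(x)\ge2\delta(d_i(x),d_i(y))-2$, and \eqref{eq:local} holds strictly.

This proves the claim.
Summing \eqref{eq:local} over $i$ and applying Lemma~\ref{lem:count} gives (a).
It also gives $\phi(\pi_y,\pi)>0$ whenever some voter is not faithful.
If all voters are faithful, then $\omega_i(y)=0$ for all $i$, so $\phi(\pi_y,\pi)\ge D$.
Finally, if $D=0$, then all wheels are intact and agree with $y$, and all tips of on wheels are in their plugs.
In that case $\pi=\pi_y$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
By Lemma~\ref{lem:main}(b), only natural partitions can be popular or strongly popular.
By Lemma~\ref{lem:natural}, if $\pi_x$ is popular (resp.\ strongly popular), then $x$ is a weak Condorcet winner (resp.\ a Condorcet winner).

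Conversely, if $x$ is a weak Condorcet winner, then $\pi_x$ is popular by Lemma~\ref{lem:main}(a).
Let $x$ be a Condorcet winner, let $\pi\ne\pi_x$, and let $y$ be given by Lemma~\ref{lem:main}.
Then $\phi(\pi_x,\pi)>0$ follows from part (a) if $y\ne x$, and from part (b) if $y=x$.
This proves (i) and (ii).

For (iii), identify lotteries over $\XX$ with their images.
By Lemma~\ref{lem:main}(a), every maximal lottery is mixed popular.
In particular, this holds for the lottery $\mu^*$ that Proposition~\ref{prop:tucker}(i) provides for $M$.
If $\pi$ is not natural and $y$ is given by Lemma~\ref{lem:main}, then
\[
\phi(\mu^*,\pi)\ \ge\ 2M(\mu^*,y)+\mu^*(y)\,\phi(\pi_y,\pi)\ >\ 0.
\]
By Proposition~\ref{prop:tucker}(ii), applied to $\phi$, no mixed popular partition has $\pi$ in its support.
Every mixed popular partition is thus a lottery over natural partitions, and it is maximal by Lemma~\ref{lem:natural}.
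\end{proof}

\section{Popularity}
\label{sec:pop}
In this section we prove Theorem~\ref{thm:pop}.

\begin{proof}
Membership in \Sig{} holds because $\phi$ can be computed in polynomial time.
For hardness, we reduce from the \Sig-complete problem of deciding whether $\exists u\,\forall v\ \psi(u,v)=1$, where $\psi$ is a Boolean formula and $u,v\in\{0,1\}^n$ \cite{Sto76}.

The candidates are a \emph{claim} $[u]$ for every $u$, a \emph{refutation} $[u,v]$ for every $u,v$ with $\psi(u,v)=0$, and one further candidate $\star$.
Let $C$ be the set of claims and $R$ the set of refutations.
We use the three duels $(R,C)$, $(C,\{\star\})$ and $(\{\star\},R)$.
In addition, for each $j\in[n]$ and $c\in\{0,1\}$ we use the duel
\[
\big(\{[u]\in C:u_j=c\},\ \{[u,v]\in R:u_j\ne c\}\big).
\]

Every claim beats $\star$, and $\star$ beats every refutation.
Hence only a claim can be a weak Condorcet winner.
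Any two claims tie, and
\[
M([u'],[u,v])=|\{j:u'_j\ne u_j\}|-1.
\]
This is negative exactly when $u'=u$.
Thus $[u]$ is a weak Condorcet winner if and only if $\psi(u,v)=1$ for all $v$.
The result follows from Theorem~\ref{thm:simulation}(i).
\end{proof}

\section{Strong and Mixed Popularity}
\label{sec:strong}
In this section we prove Theorems~\ref{thm:strong} and~\ref{thm:mixed}.

\subsection{Upper Bounds}
We use two results of Gr\"otschel, Lov\'asz and Schrijver \cite[Theorems~6.4.9 and~6.5.11]{GLS88}.
Consider a polytope in $\mathbb{R}^d$ that can be described by inequalities of encoding length at most $L$ each.
First, exact linear optimization and exact separation over the polytope can each be solved using an oracle for the other.
Second, with such an oracle, any rational point of the polytope can be written as a convex combination of at most $d+1$ vertices.
The running times are polynomial in $d$, $L$ and the length of the given vector.
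For a polytope with $0/1$ vertices, $L$ can be taken polynomial in $d$.

Let $\mathcal{S}$ be the set of feasible coalitions, so that $d=|\mathcal{S}|=O(|N|^3)$.
Let $\chi^\pi\in\{0,1\}^{\mathcal{S}}$ be the incidence vector of a partition $\pi$, and let $Q$ be the convex hull of these vectors.
For $S,S'\in\mathcal{S}$, let $J(S,S')$ be the number of agents in $S\cap S'$ who prefer $S$, minus the number who prefer $S'$.
Then $\phi(\pi,\sigma)=(\chi^\pi)^\top J\chi^\sigma$.
A lottery $\mu$ is therefore mixed popular exactly when $\sum_\pi\mu(\pi)\chi^\pi$ lies in
\[
Q^*=\{\xi\in Q:\ \xi^\top J\chi^\sigma\ge0\text{ for all partitions }\sigma\}.
\]
This polytope is nonempty by Proposition~\ref{prop:tucker}(i), and its inequalities have polynomial encoding length.

With an \NP{} oracle, we can optimize over $Q$ in polynomial time: find the optimal value by binary search, and then find an optimal partition bit by bit.
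Hence we can also separate over $Q$.
To separate a point $\xi$ from $Q^*$, we test whether $\xi\in Q$ and minimize $\xi^\top J\chi^\sigma$ over $\sigma$.
Hence we can optimize over $Q^*$ as well.
This gives the three upper bounds.
\begin{itemize}
\item To compute a mixed popular partition, find a point of $Q^*$ and decompose it into vertices of $Q$.
\item To decide \SPop, compute a mixed popular partition and take any $\pi$ in its support. By Proposition~\ref{prop:tucker}(iii), no other partition can be strongly popular. One more oracle query tells whether some $\sigma\ne\pi$ has $\phi(\pi,\sigma)\le0$.
\item To decide \MPop, test whether $\max_{\xi\in Q^*}\xi^\top J\chi^\pi=0$. This is correct by Proposition~\ref{prop:tucker}(ii).
\end{itemize}

\subsection{Lower Bounds}
Let $\psi$ be a Boolean formula on $n$ variables, and let $S$ consist of its satisfying assignments together with $0^n$.
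We read strings as binary numbers, with the most significant bit first, and put $x^*=\max S$.
By a theorem of Krentel \cite{Kre88}, deciding whether $x^*$ is odd is \PNP-complete.

For $x\in S$ and $j\in[n]$, let $x_{<j}$ be the number formed by the first $j-1$ bits of $x$, with $x_{<1}=0$.
For each $j\in[n]$, each prime $\ell$ among the first $n^2$ primes, and each residue $r$ modulo $\ell$, we use the duel
\[
\big(\{x\in S: x_{<j}\equiv r\ (\mathrm{mod}\ \ell),\ x_j=1\},\ \ \{x\in S: x_{<j}\equiv r\ (\mathrm{mod}\ \ell),\ x_j=0\}\big).
\]
These primes are polynomially bounded in $n$, so there are polynomially many duels.

\begin{lemma}
\label{lem:lex}
If $x,y\in S$ and $x>y$, then $M(x,y)>0$.
\end{lemma}
\begin{proof}
Let $c_j$ be the number of chosen primes that divide $x_{<j}-y_{<j}$.
Then
\[
M(x,y)=\sum_{j=1}^nc_j\,(x_j-y_j).
\]
Let $k$ be the first position at which $x$ and $y$ differ.
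The terms with $j<k$ vanish, and the term with $j=k$ equals $n^2$.
For $j>k$, the number $x_{<j}-y_{<j}$ is nonzero and less than $2^n$ in absolute value, so $c_j<n$.
Hence $M(x,y)\ge n^2-(n-1)n>0$.
\end{proof}

In this election $x^*$ is the Condorcet winner.
By Proposition~\ref{prop:tucker}(iii) and Theorem~\ref{thm:simulation}(iii), the only mixed popular partition of the simulating game is concentrated on $\pi_{x^*}$.
Finding a partition in its support reveals $x^*$, and is therefore \PNP-hard.

For the two decision problems, we add a candidate $\star$ and the duels
\[
\big(\{\star\},\ \{x\in S:x\text{ is odd}\}\big)\qquad\text{and}\qquad\big(\{x\in S:x\text{ is even}\},\ \{\star\}\big).
\]
The margins within $S$ do not change.

\emph{Case 1:} $x^*$ is even.
Then $x^*$ is the Condorcet winner, and no maximal lottery has $\star$ in its support.

\emph{Case 2:} $x^*$ is odd.
Then $\star$ beats $x^*$, the candidate $x^*$ beats every other member of $S$, and $0^n$ beats $\star$.
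So there is no Condorcet winner.
Moreover, every maximal lottery $\mu$ has $\star$ in its support.
Otherwise, $M(\mu,x^*)\ge0$ and Lemma~\ref{lem:lex} would force $\mu$ to be concentrated on $x^*$, which loses to $\star$.

By Theorem~\ref{thm:simulation}, the simulating game has a strongly popular partition if and only if $x^*$ is even.
Likewise, $\pi_\star$ is in the support of a mixed popular partition if and only if $x^*$ is odd.
Since \PNP{} is closed under complement, both problems are \PNP-hard.
This completes the proofs of Theorems~\ref{thm:strong} and~\ref{thm:mixed}. \qed

\section{Discussion}
Passing from coalitions of size two to coalitions of size three raises each popularity problem by one level of the polynomial hierarchy.
Popularity moves from \NP{} to \Sig{}, and strong and mixed popularity move from polynomial time to \PNP{}.
Any larger fixed bound on coalition sizes gives the same classification.
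Indeed, Section~\ref{sec:simulation} makes no assumption on the size of unlisted coalitions, and the upper bounds only need polynomially many feasible coalitions.

Two restricted domains are not covered by our results.
The first-level lower bounds of \cite{BB22} hold even when all preferences come from one global ranking of the coalitions, and those of \cite{CP22} concern cyclic preferences.
Our checkers consist of two agents who rank the same triples in opposite orders, which neither domain permits.
Our upper bounds apply to both domains, and it remains open whether they are tight there.

\end{document}
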